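\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}[1]{\textnormal{\textsc{#1}}}
\newcommand{\reg}[1]{\mathit{#1}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\itm}[2]{\langle\mathsf{#1},#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\IfThen}[2]{\State \textbf{if} #1 \textbf{then} #2}

\title{\bf Long-Lived Renaming and Snapshots\\ in Time Linear in the Point Contention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the deterministic step complexity of long-lived adaptive renaming from read/write registers. Our main result is a wait-free algorithm in which a process acquires a name from $\{1,\dots,2k-1\}$ in $O(k)$ steps and releases it in $O(k)$ steps. Here $k$ is the point contention of the operation, that is, the largest number of processes that are active at the same time during it. Both the name space and the worst-case step complexity are optimal. The best previous bound was $O(k^4)$ for this name space, and $O(k^2)$ even if polynomially many names are allowed. We also give long-lived collect and atomic snapshot objects with $O(k)$ steps per operation, where the previous bounds were at least quadratic. The algorithms use an unbounded number of registers of unbounded size.

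There are two main ingredients. The first is a tree of reusable splitters in which a process that meets an unfinished operation records a pointer to it and moves on. The second is a way to round approximately equal fractional assignments of names so that the resulting integral assignments never conflict. It allows every process to serve all waiting processes at once.
\end{abstract}

\section{Introduction and Related Work}

Renaming is a basic symmetry breaking task in asynchronous distributed computing. Processes with identifiers from a huge domain have to choose distinct names from a small range \cite{ABD90}. In the \emph{long-lived} version, they repeatedly acquire and release names, as they would with any pool of interchangeable resources \cite{BP89,MA95}. We study the problem in the standard shared memory model. Processes communicate by reading and writing atomic registers, and algorithms must be \emph{wait-free}: a process finishes each operation regardless of the speed or the failure of the others. The cost of an operation is its number of register accesses, called \emph{steps}.

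Ideally, the name that a process gets and the number of steps that it takes depend only on the current load of the system. The most demanding of the usual ways to express this uses the \emph{point contention} of an operation, the maximum number of processes that are simultaneously active while the operation runs. A slow operation can overlap with arbitrarily many other operations and still have point contention $2$.

\paragraph{One-Shot Renaming:}
Suppose first that $k$ processes each ask for a name once. An algorithm is \emph{adaptive} if its guarantees depend only on $k$ and it is not given $k$. Adaptive algorithms need $2k-1$ names \cite{HS99,GMRT09}. Alistarh et al.\ \cite{AAC14} showed that deterministic adaptive renaming into any name space of size subexponential in $k$ takes $\Omega(k)$ steps in the worst case. Both lower bounds carry over to the long-lived problem. On the algorithmic side, Moir and Anderson \cite{MA95} obtained $k(k+1)/2$ names in $O(k)$ steps, Attiya and Fouren \cite{AF01} obtained $6k-1$ names in $O(k\log k)$ steps, and Afek and Merritt \cite{AM99} obtained $2k-1$ names in $O(k^2)$ steps. Chlebus and Kowalski \cite{CK08} achieved $O(k)$ steps, with $2k-1$ names if $k$ is known and with fewer than $8k$ names adaptively.

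\paragraph{Long-Lived Renaming:}
The known bounds are much weaker when names are reused. Burns and Peterson \cite{BP89} solved the problem with $2k-1$ names, where $k$ is a known bound on the number of simultaneously active processes. Their step complexity depends on the size of the identifier space. Buhrman et al.\ \cite{BGHM95} removed this dependence for a quadratic name space. Moir and Garay \cite{MG96,Moi98} then obtained $k(k+1)/2$ names in $O(k^2)$ steps and $2k-1$ names in $O(k^4)$ steps.

Algorithms that adapt to the point contention $k$ were introduced by Afek et al.\ \cite{AAF99} and are based on an object called a \emph{sieve} (see also \cite{AF03}). They give $O(k^2)$ names in $O(k^2\log k)$ steps, which Inoue et al.\ \cite{IUMF01} improved to $O(k^2)$ steps. For the optimal name space, Attiya and Fouren \cite{AF00} gave an algorithm with $O(k^4)$ steps in 2000. To our knowledge, the gap between $\Omega(k)$ and $O(k^4)$ has been open since then, with or without restrictions on the memory. Faster long-lived algorithms use stronger primitives such as LL/SC \cite{BEW11}, or test-and-set together with randomization \cite{AKMS14}.

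\paragraph{Collect and Atomic Snapshots:}
Most wait-free algorithms need to read the latest values stored by the other processes. A \emph{collect} object provides this, and an \emph{atomic snapshot} object \cite{AAD93} also guarantees that the values appear to be read at one instant. There are collect algorithms whose cost is linear in the number of processes that ever participated \cite{AFG02,AD07}. Collect and snapshot algorithms that adapt to point contention were developed by Afek, Stupp, and Touitou \cite{AST99,AST00} and by Attiya, Fouren, and Zach \cite{AF03,AZ03}. All step bounds that we know of in this setting are at least quadratic in $k$.

\subsection{Contributions and Main Ideas}

We give linear bounds for all three problems. All our algorithms are deterministic and wait-free, use only read/write registers, and need no bound on the number of processes or on their identifiers.

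\paragraph{Collect in Linear Time:}
The earlier algorithms have two sources of quadratic cost. A process first looks for a register that it can use exclusively, and it may spend $\Omega(k)$ steps in each of $\Omega(k)$ sieves. It then propagates its value back to a fixed location \cite{AST99}, and at every position on the way it may have to examine $\Omega(k)$ unfinished operations.

We replace the sieve by a \emph{gate}. Like a sieve, a gate is a sequence of one-shot copies, each of which is opened when the winners of the previous copy are done. Unlike a sieve, it has many exits. A process that loses after $s$ steps takes an exit that separates it from $\Omega(s)$ concurrent processes, so that all its losses together cost $O(k)$ steps. On the way back, a process does not examine what lies behind an unfinished operation. It only records a marker, which is resolved by the readers. We show that a reader meets each operation at most once.

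\begin{theorem}\label{thm:collect}
There is a long-lived collect object in which every operation takes $O(k)$ steps, where $k$ is its point contention.
\end{theorem}

\paragraph{Optimal Long-Lived Renaming:}
To rename in $O(k)$ steps, we can afford only a constant number of collects. As in \cite{AF00}, processes help each other. We let them proceed in generations, in each of which a process proposes a set of waiting processes and an equally large list of free names. Exact agreement on one proposal is impossible, but the processes can approximately agree on a convex combination of the proposals. We show that each process can round its combination on its own, in such a way that no name is assigned to two different processes, even across different roundings (Lemma~\ref{lem:round}). Every process that occurs in all proposals is served. Approximate agreement was used for renaming before by Okun \cite{Oku10}, who applied it to ranks in one-shot synchronous message passing.

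The names are then delivered one at a time. Each active process thus accounts for at most two names, one for itself and one that it is delivering. A process that computes a proposal is not delivering anything, which gives the bound $2k-1$.

\begin{theorem}\label{thm:renaming}
There is a long-lived renaming algorithm in which an \op{Acquire} with point contention $k$ returns a name in $\{1,\dots,2k-1\}$, and every \op{Acquire} or \op{Release} with point contention $k$ takes $O(k)$ steps.
\end{theorem}

The theorem also improves the $O(k^4)$ bound for the case where a bound $k$ on the concurrency is known in advance. Together with the lower bound of \cite{AAC14}, it gives the following.

\begin{corollary}
The deterministic worst-case step complexity of wait-free long-lived adaptive $(2k-1)$-renaming from registers is $\Theta(k)$.
\end{corollary}

\paragraph{Atomic Snapshots:}
The same generations give atomic snapshots if we round differently. The processes approximately agree on a fractional set of operations, and each of them cuts this set at its own threshold. If the thresholds are further apart than the error, the resulting sets form a chain.

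\begin{theorem}\label{thm:snapshot}
There is a linearizable long-lived snapshot object in which every \op{Update} and every \op{Scan} takes $O(k)$ steps, where $k$ is its point contention.
\end{theorem}

This is optimal as well, because every $n$-process snapshot implementation from registers has an operation that takes $\Omega(n)$ steps \cite{JTT00}.

\paragraph{Space and Local Computation:}
Our results concern step complexity only. The algorithms use infinite arrays of registers, the registers hold values of unbounded size, and local computation is not counted. Some of the slower algorithms above also bound the memory \cite{Moi98,IUMF01} or the local computation \cite{AST00,AZ03}. We do not know whether $O(k)$ steps can be achieved under such restrictions.

\section{Model and Preliminaries}

\paragraph{Communication Model:}
Processes have distinct positive integer identifiers and share countably many atomic multi-writer multi-reader registers. Unless stated otherwise, Boolean registers (\emph{flags}) are initially $\false$ and all other registers are initially $\bot$. An execution is a sequence of invocations, steps, and responses, and \emph{time} refers to the position in this sequence. A call of a procedure is \emph{pending} from its invocation to its response. By appending a local counter to the process identifier, we give every call a unique identifier from a totally ordered set.

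All claims are proved for an arbitrary finite execution, and the step bounds also cover calls that are still pending at its end. Thus a call whose point contention stays bounded terminates. In particular, the algorithms are wait-free for every finite number of processes.

\paragraph{Problem Definitions:}
In long-lived renaming, each process alternates between \op{Acquire}, which returns a positive integer called a name, and \op{Release}. It \emph{holds} the name from the response of \op{Acquire} to the invocation of \op{Release}. No two processes may hold the same name at the same time. A process is \emph{active} from the invocation of \op{Acquire} to the response of the matching \op{Release}.

A collect object has operations \op{Store} and \op{Collect}. A \op{Collect} returns at most one value for each process, taken from a \op{Store} of that process invoked before the \op{Collect} returns. For each process, the result must be at least as recent as every value stored or returned by an operation that finished before the \op{Collect} began. A snapshot object has operations \op{Update}, which sets the value of the calling process, and \op{Scan}, which returns the current values of all processes, and it must be linearizable. For these two objects, a process is active while it has a pending operation. In all cases, the \emph{point contention} of a call is the maximum number of processes that are active at a common time during the call.

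\paragraph{Splitters:}
A \emph{splitter} \cite{Lam87,MA95} consists of a register $X$ and a flag $Y$. A call writes its identifier to $X$ and reads $Y$. If $Y$ is set, it returns $\mathsf{leave}$. Otherwise it sets $Y$ and reads $X$. It returns $\mathsf{stop}$ if it finds its own identifier, and $\mathsf{next}$ if not. We use two standard facts. The second is obtained by arranging splitters in a grid that is numbered along its diagonals.

\begin{lemma}[\cite{MA95}]\label{lem:splitter}
If a splitter has been invoked $n\ge1$ times, then at most one call has returned $\mathsf{stop}$, at most $n-1$ have returned $\mathsf{next}$, and at most $n-1$ have returned $\mathsf{leave}$.
\end{lemma}

\begin{lemma}[\cite{MA95,AF01}]\label{lem:grid}
There is a procedure \op{Grid} such that in an execution with $n$ calls, each call takes $O(n)$ steps and the returned values are distinct elements of $\{1,\dots,n^2\}$. The procedure does not depend on $n$.
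\end{lemma}

\paragraph{Notation:}
We view the binary strings as the nodes of an infinite tree, in which the root is the empty string and the children of $\alpha$ are $\alpha0$ and $\alpha1$. We write $\alpha\preceq\beta$ if $\alpha$ is a prefix of $\beta$, and $\alpha\prec\beta$ for a proper prefix. Two nodes are \emph{incomparable} if neither is a prefix of the other. The indicator vector of a set $P$ is $\mathbf 1_P$. Logarithms are binary.

\section{Collect in Linear Time}

We implement the following object, from which Theorem~\ref{thm:collect} follows easily.

\begin{definition}[Exchange Object]
An \emph{exchange object} has one operation $\op{Sync}(I)$, which takes a finite set of items and returns a set $R$ with two properties.
\begin{itemize}
\item[(E1)] $R$ contains $I$ and the arguments of all calls that returned before this call was invoked.
\item[(E2)] Every item of $R$ is in the argument of a call that was invoked before this call returns.
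\end{itemize}
\end{definition}

In Section~\ref{sec:gates}, we show how to store a set of items at some node of the tree. In Section~\ref{sec:summaries}, we show how other processes find it.

\subsection{A Tree of Gates}\label{sec:gates}

A \emph{label} is a string $\ell(d,e):=1^d01^e0$ with $d,e\ge0$. No label is a proper prefix of another label, so a concatenation of labels can be parsed in only one way. We place a gate at every such concatenation, including the root. Every node $\beta$ has a register $\reg{Data}[\beta]$, initially $\emptyset$. The gate at $\alpha$ writes only to the data registers of the nodes $\alpha1^d$ with $d\ge1$. As $\alpha$ is empty or ends in $0$, different gates write to different data registers.

Each gate has its own register $\reg{Version}$, initially $0$. For every $c\ge0$, it has flags $\reg{Ready}[c]$, $\reg{Door}[c]$, and $\reg{Sealed}[c]$, and for every $d\ge1$, a splitter $(c,d)$ and a flag $\reg{Busy}[c,d]$. Initially, only $\reg{Ready}[0]$ is set. A call of Algorithm~\ref{alg:gate} either stores its items or returns a label.

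\begin{algorithm}[ht]
\caption{$\op{Enter}(\alpha,I)$, using the registers of the gate at $\alpha$}\label{alg:gate}
\begin{algorithmic}[1]
\State $c\gets\reg{Version}$
\IfThen{not $\reg{Ready}[c]$ or $\reg{Door}[c]$}{\Return $\ell(0,0)$}\label{g:test}
\State $\reg{Door}[c]\gets\true$\label{g:door}
\State call the splitters $(c,1),(c,2),\dots$ until one of them, $(c,d)$, does not return $\mathsf{next}$
\IfThen{it returned $\mathsf{leave}$}{\Return $\ell(d,0)$}
\State $\reg{Busy}[c,d]\gets\true$\label{g:busy}
\State $\mathit{win}\gets$ not $\reg{Sealed}[c]$
\IfThen{$\mathit{win}$}{$\reg{Version}\gets c+1$ and $\reg{Data}[\alpha1^d]\gets\reg{Data}[\alpha1^d]\cup I$}\label{g:write}
\State $\reg{Sealed}[c]\gets\true$; \ $\reg{Busy}[c,d]\gets\false$\label{g:seal}
\State read the $Y$-flags of $(c,1),(c,2),\dots$ until one is $\false$; let $e$ be the number of set flags read\label{g:scan}
\State read $\reg{Busy}[c,1],\dots,\reg{Busy}[c,e]$; \textbf{if} all are $\false$ \textbf{then} $\reg{Ready}[c+1]\gets\true$
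\IfThen{$\mathit{win}$}{\Return ``stored at $\alpha1^d$'' \textbf{else} \Return $\ell(d,e)$}
\end{algorithmic}
\end{algorithm}

A call that passes line~\ref{g:test} with value $c$ is a \emph{$c$-entrant}. It is a \emph{$c$-stopper} if it reaches line~\ref{g:busy}, and a \emph{$c$-winner} if in addition it reads $\reg{Sealed}[c]=\false$. A stopper has set the $Y$-flags of $(c,1),\dots,(c,d)$ itself, so it has $e\ge d\ge1$.

\begin{lemma}\label{lem:gate}
Every gate has the following properties.
\begin{itemize}
\item[(a)] $\reg{Version}$ never decreases, and no item is ever removed from a data register.
\item[(b)] If by time $t$ there has been a $c$-entrant and no $c$-entrant is pending at $t$, then $\reg{Version}>c$ and $\reg{Ready}[c+1]$ is set at time $t$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $u$ be a $c$-winner that stopped at $(c,d)$, and let $z$ be a call that sets $\reg{Ready}[c+1]$. Call $u$ set the first $d$ $Y$-flags and $\reg{Busy}[c,d]$ before $\reg{Sealed}[c]$ was first set, and hence before $z$ began line~\ref{g:scan}. Thus $z$ reads $\reg{Busy}[c,d]$ after $u$ set it. By Lemma~\ref{lem:splitter}, only $u$ writes this flag. Since $z$ reads $\false$, call $u$ completed line~\ref{g:write} before $z$ sets $\reg{Ready}[c+1]$.

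For every $c$, there is no $(c+1)$-entrant before a $c$-entrant has set $\reg{Ready}[c+1]$. The executions of line~\ref{g:write} for different $c$ therefore do not overlap and occur in increasing order of $c$. Winners with the same $c$ write the same value to $\reg{Version}$ and use different data registers. This proves (a).

(b) Consider the execution up to $t$ and the largest $d$ for which $(c,d)$ was invoked. All calls of this splitter have returned. None returned $\mathsf{next}$ and not all returned $\mathsf{leave}$, so there is a $c$-stopper. The first $c$-stopper to read $\reg{Sealed}[c]$ wins and writes $c+1$ to $\reg{Version}$. The last $c$-stopper to complete line~\ref{g:seal} finds all $\reg{Busy}$ flags cleared and sets $\reg{Ready}[c+1]$.
\end{proof}

The next lemma shows that the cost of losing at a gate is proportional to the number of competitors that the loser leaves behind.

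\begin{lemma}\label{lem:witness}
Let $u$ be a call at some gate, and assume that at most $k$ calls are simultaneously pending at this gate during $u$. Then $u$ takes $O(k)$ steps and invokes at most $k$ splitters. If $u$ returns a label $\ell$, then it takes $O(|\ell|)$ steps, and at some time during $u$ there are at least $|\ell|/6$ pending calls at this gate that do not return $\ell$ anywhere in the execution.
\end{lemma}
\begin{proof}
The bound $O(|\ell|)$ is immediate from the code. Let $c$ be the value that $u$ reads from $\reg{Version}$, say at time $t$.

Suppose that $u$ returns $\ell(0,0)$. Entrants never return this label, so it suffices to find an entrant that is pending at some time during $u$. If $u$ reads $\reg{Ready}[c]=\false$, then $c\ge1$ and the value $c$ was written by a $(c-1)$-entrant. By Lemma~\ref{lem:gate}(b), some $(c-1)$-entrant is pending at the time of this read. Otherwise, $u$ finds that $\reg{Door}[c]$ was set by some $c$-entrant $z$. If $z$ had not returned by time $t$, it is pending at some time during $u$. If it had, then since $\reg{Version}=c$ at time $t$, Lemma~\ref{lem:gate}(b) shows that another $c$-entrant is pending at $t$.

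Now suppose that $u$ executes line~\ref{g:door}, and let $n$ be the number of $c$-entrants. All of them read $\reg{Door}[c]$ before it is first set, and none returns without setting it. So all $n$, including $u$, are pending when it is first set, and $n\le k$. By Lemma~\ref{lem:splitter}, if the splitter $(c,i)$ is invoked at all, it is invoked at most $n-i+1$ times. Hence $d,e\le n$, which gives the first claim.

If $u$ returns $\ell(d,0)$, then at most $n-d$ of the $c$-entrants return this label, again by Lemma~\ref{lem:splitter}. At least $d\ge(d+2)/6$ of them do not. If $u$ returns $\ell(d,e)$ with $e\ge1$, then no other $c$-entrant returns this label, because only $u$ stops at $(c,d)$. We have $n\ge e\ge d$, and $n\ge2$ because another call set $\reg{Sealed}[c]$. Thus $n-1\ge\max\{1,e-1\}\ge(e+1)/3\ge(d+e+2)/6$.
\end{proof}

The procedure \op{Add} in Algorithm~\ref{alg:sync} starts at the root and follows the returned labels until its items are stored. It then climbs back to the root with $O(1)$ steps per node. To bound the depth, we count old and new operations separately, as in the analysis of sieves in \cite{AAF99}.

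\begin{lemma}\label{lem:add}
If at most $k$ calls of \op{Add} are simultaneously pending during a call $q$ of \op{Add}, then $q$ takes $O(k)$ steps.
\end{lemma}
\begin{proof}
Cut the execution after the last step of $q$, and let $t_0$ be the time at which $q$ is invoked. A call of \op{Add} is \emph{new} if it is invoked at or after $t_0$, and \emph{old} if it was invoked earlier and is pending at $t_0$. A call \emph{reaches} the root when it is invoked, and it reaches $\alpha\ell$ when the gate at $\alpha$ returns $\ell$ to it. Let $\alpha_0,\dots,\alpha_h$ be the gates reached by $q$, where $\alpha_{i+1}=\alpha_i\ell_i$. Let $a_i$ be the number of old calls that reach $\alpha_i$ anywhere in the execution. Let $b_i$ be the maximum, over all times, of the number of pending new calls that have reached $\alpha_i$. We have $a_0+b_0\le2k$, and we claim that
\begin{equation}\label{eq:potential}
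a_i+b_i\ \ge\ a_{i+1}+b_{i+1}+|\ell_i|/6\qquad\text{for } 0\le i<h.
\end{equation}

Let $B$ be a set of $b_{i+1}\ge1$ new calls that at some time $t$ are pending and have reached $\alpha_{i+1}$. By unique parsing, each of them obtained $\ell_i$ at $\alpha_i$. Apply Lemma~\ref{lem:witness} to the member of $B$ that reached $\alpha_i$ last. We get a time $t'\in[t_0,t]$ and a set $Z$ of at least $|\ell_i|/6$ calls that are inside the gate $\alpha_i$ at $t'$ and never reach $\alpha_{i+1}$. Every member of $Z$ is old or new. The old members count towards $a_i$ but not towards $a_{i+1}$. At time $t'$, the new members of $Z$ and all members of $B$ are pending and have reached $\alpha_i$, and $Z\cap B=\emptyset$. This proves \eqref{eq:potential}.

Summing \eqref{eq:potential} gives $|\alpha_h|\le12k$. By Lemma~\ref{lem:witness}, $q$ takes $O(k)$ steps in total at the first $h$ gates and $O(k)$ steps at the last one, and it stores its items at depth at most $13k$. So the climb takes $O(k)$ steps as well.
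\end{proof}

\subsection{Lazy Summaries}\label{sec:summaries}

Every node $\beta$ has a register $\reg{Last}[\beta]$ and, for every call $q$ of \op{Add}, a register $\reg{Cell}[q,\beta]$. As in \cite{AST99}, a climbing call first writes its identifier to $\reg{Last}[\beta]$ and then computes the content of its cell. In our algorithm, this content is a \emph{summary} $(J,M)$, where $J$ is a set of items and $M$ is a set of \emph{markers}. A marker $(\gamma,q)$ says that the subtree of $\gamma$ has been skipped because the cell of $q$ at $\gamma$ was empty. Unions of summaries are taken componentwise. Every call $s$ of \op{Sync} has a register $\reg{Result}[s]$. The identifier of a call $q$ of \op{Add} includes the identifier $s(q)$ of the enclosing call of \op{Sync}.

\begin{algorithm}[ht]
\caption{The exchange object}\label{alg:sync}
\begin{algorithmic}[1]
\Procedure{Peek}{$\beta$}
\State $q\gets\reg{Last}[\beta]$; \textbf{if} $q=\bot$ \textbf{then} \Return $(\emptyset,\emptyset)$
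\State $C\gets\reg{Cell}[q,\beta]$; \textbf{if} $C=\bot$ \textbf{then} \Return $(\emptyset,\{(\beta,q)\})$ \textbf{else} \Return $C$
\EndProcedure
\Procedure{Expand}{$\beta$}
\State \Return $(\reg{Data}[\beta],\emptyset)\cup\op{Peek}(\beta0)\cup\op{Peek}(\beta1)$
\EndProcedure
\Procedure{Add}{$I$}\Comment{with identifier $q$}
\State $\alpha\gets\text{root}$; \textbf{while} $\op{Enter}(\alpha,I)$ returns a label $\ell$ \textbf{do} $\alpha\gets\alpha\ell$
\For{each node $\beta$ from the node at which $I$ was stored up to the root}
\State $\reg{Last}[\beta]\gets q$; \ $\reg{Cell}[q,\beta]\gets\op{Expand}(\beta)$
\EndFor
\EndProcedure
\Procedure{Round}{$I$}
\State create a new unique item $\theta$ (a \emph{token}); \ $\op{Add}(I\cup\{\theta\})$\label{s:add}
\State $(J,M)\gets\op{Peek}(\text{root})$
\While{$M\ne\emptyset$}
\State remove a marker $(\gamma,q)$ from $M$; \ $(J,M)\gets(J,M)\cup\op{Expand}(\gamma)$
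\If{the number of markers removed so far is a power of two}
\State read $\reg{Result}[s(q')]$ for every marker $(\gamma',q')$ removed so far\label{s:check}
\IfThen{one of them holds a pair $(R_1,R_2)$ with $\theta\in R_1$}{\Return $R_2$}\label{s:borrow}
\EndIf
\EndWhile
\State \Return $J$
\EndProcedure
\Procedure{Sync}{$I$}\Comment{with identifier $s$}
\State $R_1\gets\op{Round}(I)$; \ $R_2\gets\op{Round}(\emptyset)$; \ $\reg{Result}[s]\gets(R_1,R_2)$
\State \Return $R_2$ without its tokens
\EndProcedure
\end{algorithmic}
\end{algorithm}

In line~\ref{s:borrow}, a slow reader adopts the result of a faster one, a form of helping that goes back to \cite{AAD93}. The \emph{trail} of a call $q$ of \op{Add} is the set of prefixes of the node at which it stores its items. A summary $(J,M)$ \emph{covers} $q$ if $J$ contains the argument of $q$ or if the node of some marker in $M$ is on the trail of $q$.

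\begin{lemma}\label{lem:cover}
A call of $\op{Expand}(\beta)$ or $\op{Peek}(\beta)$ that is invoked after $q$ wrote $\reg{Last}[\beta]$ returns a summary that covers $q$. The result of a call of \op{Round} contains the argument of every \op{Add} that returned before the \op{Round} was invoked.
\end{lemma}
\begin{proof}
We prove the first claim by induction along the trail of $q$, starting at its deepest node. At that node, \op{Expand} reads the items of $q$ by Lemma~\ref{lem:gate}(a). At any other node $\beta$ of the trail, \op{Expand} calls \op{Peek} on the child of $\beta$ on the trail, and the induction hypothesis applies. A call of $\op{Peek}(\beta)$ reads the identifier of a call $p$ that wrote $\reg{Last}[\beta]$ no earlier than $q$. It returns either the marker $(\beta,p)$ or the result of an $\op{Expand}(\beta)$ that $p$ invoked after this write. In both cases $q$ is covered.

We prove the second claim by induction on the time at which the \op{Round} returns. Let $q$ be an \op{Add} that returned before the \op{Round} was invoked. By the first claim, $(J,M)$ covers $q$ initially and after every iteration. So if the loop ends with $M=\emptyset$, then $J$ contains the argument of $q$. Otherwise the call returns $R_2$ in line~\ref{s:borrow}. Since $\theta\in R_1$, the \op{Round} that produced $R_2$ was invoked after $\theta$ was created, and hence after $q$ returned. The induction hypothesis applies to it.
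\end{proof}

\begin{lemma}\label{lem:marker}
The markers returned by a call of $\op{Peek}(\beta)$ have pairwise incomparable nodes. For each such marker $(\gamma,q)$, we have $\beta\preceq\gamma$, call $q$ wrote $\reg{Last}[\gamma]$ before the \op{Peek} returned, and $\reg{Cell}[q,\beta]=\bot$ when the \op{Peek} was invoked.
\end{lemma}
\begin{proof}
We use induction on the time at which the \op{Peek} returns. The claims are clear unless it reads some $p$ from $\reg{Last}[\beta]$ and returns the content of $\reg{Cell}[p,\beta]$. In that case, the markers come from calls $\op{Peek}(\beta0)$ and $\op{Peek}(\beta1)$ that $p$ invoked after writing $\reg{Last}[\beta]$. All claims but the last follow directly from the induction hypothesis.

Let $(\gamma,q)$ come from the child $\beta'$ of $\beta$. Then $\beta'$ is on the trail of $q$, and $\reg{Cell}[q,\beta']$ was still empty after $p$ wrote $\reg{Last}[\beta]$. Call $q$ fills this cell before it writes $\reg{Last}[\beta]$. So $q\ne p$, and if $q$ writes $\reg{Last}[\beta]$ at all, it does so after $p$. Call $p$ writes this register only once, and our \op{Peek} read $p$ from it. Hence $q$ had not yet written $\reg{Last}[\beta]$ at that time, and $\reg{Cell}[q,\beta]$ was empty.
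\end{proof}

\begin{lemma}\label{lem:sync}
Algorithm~\ref{alg:sync} implements an exchange object. A call of \op{Sync} during which at most $k$ calls of \op{Sync} are simultaneously pending takes $O(k)$ steps.
\end{lemma}
\begin{proof}
Property (E1) is Lemma~\ref{lem:cover} applied to the second \op{Round}. Property (E2) holds because items other than tokens are only copied. For the step bound, consider one of the two calls of \op{Round}. Line~\ref{s:add} takes $O(k)$ steps by Lemma~\ref{lem:add}. Let $t$ be the time at which it ends.

We first show that no call $q$ occurs in two removed markers. By Lemma~\ref{lem:marker}, an iteration replaces a marker by markers at pairwise incomparable proper descendants of its node. The nodes of the markers in $M$ are therefore always pairwise incomparable. Suppose that $(\gamma,q)$ is removed and that $(\gamma',q)$ is removed later. Both nodes are on the trail of $q$, so they are comparable. When $(\gamma,q)$ is removed, the nodes of all other markers in $M$ are incomparable with $\gamma$, and so are their descendants. Hence $(\gamma',q)$ is returned by a later call $\op{Peek}(\beta)$ with $\gamma\prec\beta\preceq\gamma'$. But $q$ had written $\reg{Last}[\gamma]$ before this call and had thus filled $\reg{Cell}[q,\beta]$. This contradicts Lemma~\ref{lem:marker}.

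Suppose now that line~\ref{s:check} begins at a time $t'$ when more than $4k$ markers have been removed. A \op{Sync} contains two calls of \op{Add}, so these markers belong to more than $2k$ calls of \op{Sync}. By Lemma~\ref{lem:marker}, each of these calls was invoked before $t'$ and had not returned by $t$. At most $k$ of them are pending at $t$, and at most $k$ are pending at $t'$. So one of them was invoked after $t$ and returned before $t'$. By Lemma~\ref{lem:cover}, its first result contains $\theta$, and our call returns in line~\ref{s:borrow}. Hence there are at most $8k$ iterations. The costs of line~\ref{s:check} form a geometric series, and the total is $O(k)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:collect}]
For its $i$-th \op{Store}, with value $z$, process $p$ calls $\op{Sync}(\{(p,i,z)\})$. A \op{Collect} calls $R\gets\op{Sync}(\emptyset)$ and then $\op{Sync}(R)$. For each process, it returns the value with the largest sequence number in $R$. The specification follows from (E1) and (E2), and the step bound from Lemma~\ref{lem:sync}.
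\end{proof}

\section{Approximate Agreement on Assignments}

This section provides the two one-shot tools that we use within a generation. The first is approximate agreement on vectors. It combines scalar approximate agreement from multi-writer registers \cite{Sch95} with a tournament between groups of processes, as in the algorithm of Attiya and Ellen \cite{AE22}. We include a proof because our callers do not know their number and may ask for different precisions. All vectors have finite support and rational entries.

\begin{lemma}\label{lem:agree}
There is a procedure $\op{Agree}(x,r)$, for a vector $x$ and an integer $r\ge1$, with the following properties in every execution with $n$ calls.
\begin{itemize}
\item[(a)] A call with parameter $r$ takes $O(n+r\log(2n))$ steps. It returns a convex combination of inputs of calls that were invoked before its response.
\item[(b)] If the inputs have diameter at most $D$ in some norm and all calls have $r\ge r_0$, then the outputs have diameter at most $2^{1-r_0}D$ in that norm.
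\end{itemize}
\end{lemma}
\begin{proof}
We start with a procedure $\op{Bin}(b,r)$ for inputs $b\in\{0,1\}$, which uses flags $B[i,z]$ for dyadic rationals $z$. A call starts with $z:=b$. In iteration $i=0,\dots,r-1$, it sets $B[i,z]$ and reads $B[i,z']$ for $z'=z\pm2^{-i}$. If one of these two flags $B[i,z']$ is set, it replaces $z$ by $(z+z')/2$. It returns the final $z$.

There are intervals $[0,1]=L_0\supseteq L_1\supseteq\cdots$, where $L_i$ has length $2^{-i}$, such that every value held after $i$ iterations is an endpoint of $L_i$. Indeed, let $B[i,z^*]$ be the first flag set in iteration $i$. A call that holds the other endpoint of $L_i$ sees this flag and moves to the midpoint. So we can take for $L_{i+1}$ the half of $L_i$ that contains $z^*$ (or either half if no flag is set). Outputs of calls with at least $r$ iterations thus differ by at most $2^{-r}$. Moreover, a call returns its own input unless a call with the other input has been invoked.

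A call of $\op{Agree}(x,r)$ first obtains a number $s$ from \op{Grid}. Its \emph{codeword} is $1^j0$ followed by the $j$ least significant bits of $s$, where $j=\lfloor\log s\rfloor$. The codewords are distinct, prefix-free, and of length $O(\log(2n))$. The call visits the proper prefixes $\alpha$ of its codeword from the longest to the shortest. At $\alpha$, let $b$ be the next bit of the codeword. The call writes $x$ to a register $V[\alpha,b]$, obtains $\lambda\gets\op{Bin}(b,r+|\alpha|)$ from an instance of \op{Bin} that belongs to $\alpha$, and then reads both registers and sets
\[
x\gets(1-\lambda)\,V[\alpha,0]+\lambda\,V[\alpha,1].
\]
A register that is still empty has coefficient $0$ and is ignored. The value computed at the root is the output. This gives (a).

For (b), let $D_\alpha$ be the diameter of the set of values computed at $\alpha$, with $D_\alpha=0$ for codewords and unused nodes. The values written to $V[\alpha,b]$ have diameter at most $D_{\alpha b}$. We claim that
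\[
D_\alpha\le\max\{D_{\alpha0},D_{\alpha1}\}+2^{-r_0-|\alpha|}D.
\]
This is clear if one of the two registers is never written. Otherwise, any two values computed at $\alpha$ have the form $(1-\lambda)x_0+\lambda x_1$ and $(1-\lambda')x_0'+\lambda'x_1'$, where $x_b$ and $x'_b$ are written to $V[\alpha,b]$ at some time. Their difference is
\[
(1-\lambda)(x_0-x_0')+\lambda(x_1-x_1')+(\lambda-\lambda')(x_1'-x_0').
\]
The claim follows from $|\lambda-\lambda'|\le2^{-r_0-|\alpha|}$ and $\|x_1'-x_0'\|\le D$. Summing over the depths gives (b).
\end{proof}

The second tool turns vectors that are close into assignments that do not conflict. Consider a totally ordered set of \emph{requests}.

\begin{definition}[Fractional Assignment]
A \emph{fractional assignment} of size at most $m$ is a vector $(w,y)$ with entries in $[0,1]$, where $w$ is indexed by requests, $y$ is indexed by names, and $\sum_vw_v=\sum_ay_a\le m$. Let
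\[
W(v):=\sum_{u<v}w_u,\qquad Y(a):=\sum_{b\le a}y_b,\qquad \pi(z):=z+\frac z{z+1}.
\]
The \emph{table} $T$ of $(w,y)$ is defined on the requests $v$ with $w_v=1$. It maps $v$ to the unique name $a$ with $Y(a-1)\le\pi(W(v))<Y(a)$.
\end{definition}

This name exists because $0\le\pi(W(v))<W(v)+1\le\sum_ay_a$, and it satisfies $y_a>0$. One can picture the names as consecutive intervals of length at most $1$. The function $\pi$ moves the requests slightly more than $1$ apart, which leaves room for the error.

\begin{lemma}\label{lem:round}
Let $m\ge1$, and let $T$ and $T'$ be the tables of two fractional assignments of size at most $m$ whose $\ell_1$-distance is at most $\eps:=1/(6m^2)$. Then $T(u)\ne T'(v)$ for all $u\ne v$ for which both values are defined.
\end{lemma}
\begin{proof}
We use primes for the quantities of the second assignment. By symmetry, assume $u<v$, and let $z:=W(u)$. Since $w_u=1$, we have $z\le m-1$ and $W'(v)\ge W(v)-\eps\ge z+1-\eps$. The function $\pi$ is increasing and $2$-Lipschitz on $[0,\infty)$, so
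\[
\pi(W'(v))\ \ge\ \pi(z+1)-2\eps\ =\ \pi(z)+1+\frac1{(z+1)(z+2)}-2\eps\ \ge\ \pi(z)+1+\eps,
\]
where we used $(z+1)(z+2)\le2m^2$. If $T(u)=T'(v)=a$, then also
\[
\pi(W'(v))\ <\ Y'(a)\ \le\ Y(a-1)+1+\eps\ \le\ \pi(z)+1+\eps,
\]
a contradiction.
\end{proof}

\section{Long-Lived Renaming}

In Section~\ref{sec:generations}, we show how to run a sequence of instances of \op{Agree} at a cost that depends only on the point contention. We state this in a form that also applies to snapshots. In Section~\ref{sec:names}, we use it to prove Theorem~\ref{thm:renaming}.

\subsection{Generations}\label{sec:generations}

From now on, a \emph{request} is one period of activity of a process. We use one exchange object. For every \emph{generation} $g\ge1$, we use a flag $\reg{Open}[g]$, a register $\reg{Out}[g]$, and an instance $\op{Agree}_g$. Initially, only $\reg{Open}[1]$ is set. Algorithm~\ref{alg:gen} calls a procedure \op{Propose}, which is supplied by the application and returns a vector.

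\begin{algorithm}[ht]
\caption{Generations}\label{alg:gen}
\begin{algorithmic}[1]
\Procedure{Current}{}
\State $S\gets\op{Sync}(\emptyset)$; \ $h\gets\max\big(\{0\}\cup\{g:\itm{gen}{g}\in S\}\big)$
\IfThen{$\reg{Open}[h+1]$}{\Return $h+1$ \textbf{else} \Return $h$}
\EndProcedure
\Procedure{Decide}{$g$}
\State $S\gets\op{Sync}(\{\itm{gen}{g}\})$; \ $A\gets\{v:\itm{begin}{v}\in S,\ \itm{end}{v}\notin S\}$\label{d:sync}
\State $x\gets\reg{Out}[g]$; \textbf{if} $x\ne\bot$ \textbf{then} \Return $x$\label{d:first}
\State $x'\gets\op{Propose}(g,S,A)$\label{d:propose}
\State $x\gets\reg{Out}[g]$; \textbf{if} $x\ne\bot$ \textbf{then} \Return $x$\label{d:second}
\State $x\gets\op{Agree}_g\big(x',\lceil\log(64|A|^4)\rceil\big)$; \ $\reg{Out}[g]\gets x$; \ \Return $x$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Both applications obey the following rules, as can be read off their code.
\begin{itemize}
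\item[(R1)] A request $v$ starts with an \emph{opening call} $\op{Sync}(\{\itm{begin}{v}\})$ and finishes with a \emph{closing call} $\op{Sync}(\{\itm{end}{v}\})$. Any other \op{Sync} of the application only passes on $\mathsf{begin}$ items that it obtained from an earlier \op{Sync}.
\item[(R2)] A request calls $\op{Decide}(g)$ only after it has obtained $g$ from \op{Current} or has set $\reg{Open}[g]$. It sets $\reg{Open}[g+1]$ only after it has completed $\op{Decide}(g)$.
\item[(R3)] Before its closing call, a request completes $\op{Decide}(g)$ for some $g$ that it obtained from \op{Current}.
\end{itemize}
By (R1) and (E1), the set $A$ contains the calling request and is thus not empty.

Let $o_g$ be the time at which $\reg{Open}[g]$ is first set, with $o_1=0$, and let $\delta_g$ be the time of the first write to $\reg{Out}[g]$. These times are $\infty$ if the event does not occur. A call of $\op{Decide}(g)$ that passes line~\ref{d:second} is a \emph{contributor} of $g$, and its vector $x'$ is a \emph{proposal} of $g$. The vectors returned by $\op{Decide}(g)$ are the \emph{outputs} of $g$. A request is \emph{$g$-stable} if its opening call returns before $o_g$ and it does not invoke its closing call before $\delta_g$. Let $n_g$ be the number of $g$-stable requests.

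\begin{lemma}\label{lem:gen}
Under the rules (R1)--(R3), the following hold.
\begin{itemize}
\item[(a)] We have $o_g<\delta_g<o_{g+1}$ as far as these times are finite. A contributor of $g$ executes lines~\ref{d:sync}--\ref{d:propose} between $o_g$ and $\delta_g$.
\item[(b)] If a call of \op{Current} returns $g$, then $o_g$ precedes its response and $o_{g+1}$ follows its invocation. In particular, a call invoked after $o_g$ returns at least $g$.
\item[(c)] Every output of $g$ is a convex combination of earlier proposals of $g$. If $n_g\ge1$ and the proposals of $g$ have diameter at most $D$ in some norm, then the outputs of $g$ have diameter at most $D/(32n_g^4)$.
\item[(d)] A call of \op{Current} or \op{Decide} with point contention $k$ takes $O(k)$ steps outside \op{Propose}. If it calls \op{Propose}, then $|A|\le2k$.
\end{itemize}
\end{lemma}
\begin{proof}
By induction on time, $\op{Decide}(g)$ is invoked only after $o_g$, and \op{Current} returns $g$ only after $o_g$. For \op{Decide}, this follows from (R2). If \op{Current} returns $h+1$, it has seen $\reg{Open}[h+1]$ set. If it returns $h$, then $h\ge1$, and by (E2) some $\op{Decide}(h)$ was invoked before. No call of $\op{Decide}(g)$ returns before $\delta_g$, so (a) follows from (R2) and line~\ref{d:second}.

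For (b), it remains to consider $o_{g+1}$. If the call returns $h$, it has read $\reg{Open}[h+1]=\false$. Suppose that it returns $h+1$ and that $o_{h+2}$ precedes its invocation. Then some $\op{Decide}(h+1)$ was completed before the invocation, and $\itm{gen}{h+1}\in S$ by (E1). This contradicts the choice of $h$.

For (c), note that by (a), (E1), and (E2), the set $A$ of every contributor of $g$ contains all $g$-stable requests. So Lemma~\ref{lem:agree} applies with $2^{r_0}\ge64n_g^4$.

For (d), consider a call of $\op{Decide}(g)$ that passes line~\ref{d:first}. Its \op{Sync} is invoked at a time $t>o_g$ and returns at a time $t'<\delta_g$. Every $v\in A$ started before $t'$. If $v$ started before $t$, it is active at $t$, since otherwise $\itm{end}{v}\in S$. If it started after $t$, then by (R3) and (b) it cannot finish before $\delta_g$, so it is active at $t'$. Hence $|A|\le2k$.

All contributors of $g$ pass line~\ref{d:second} before $\delta_g$, and none returns before $\delta_g$. So they are all pending when the last of them passes this line. If our call is one of them, there are therefore at most $k$, and $\op{Agree}_g$ takes $O(k+\log^2(2k))=O(k)$ steps. Finally, only active processes call \op{Sync}, so each \op{Sync} takes $O(k)$ steps by Lemma~\ref{lem:sync}.
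\end{proof}

\subsection{Handing Out Names}\label{sec:names}

Every request $v$ has five registers. Its name is delivered to $\reg{Box}[v]$, and the other four are written only by $v$. The register $\reg{From}[v]$, initially $\infty$, gives the first generation that may serve $v$. The register $\reg{Carry}[v]$ shows a name that $v$ is about to deliver, and $\reg{Keep}[v]$ shows the name that $v$ takes out of its box. The flag $\reg{Done}[v]$ is set on release. We use $\reg{Carry}$ and $\reg{Keep}$ like hazard pointers \cite{Mic04}: a process first shows a name and then checks that it may still use it. A name moves from $\reg{Carry}$ to $\reg{Box}$ to $\reg{Keep}$, and \op{Propose} reads the registers in this order. The code is given in Algorithm~\ref{alg:rename}.

\begin{algorithm}[ht]
\caption{Long-lived renaming, code for request $v$}\label{alg:rename}
\begin{algorithmic}[1]
\Procedure{Acquire}{}
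\State $\op{Sync}(\{\itm{begin}{v}\})$
\State $\reg{From}[v]\gets\op{Current}()+1$\label{r:from}
\State $g_v\gets\op{Current}()$; \ $\op{Serve}(g_v)$; \ $\op{Serve}(g_v+1)$\label{r:serve}
\State $\op{Decide}(\op{Current}())$\label{r:fence}
\State \textbf{repeat} $a\gets\reg{Box}[v]$; $\reg{Keep}[v]\gets a$ \textbf{until} $\reg{Box}[v]=a$\label{r:take}
\State \Return $a$
\EndProcedure
\Procedure{Release}{}
\State $\reg{Done}[v]\gets\true$; \ $\op{Sync}(\{\itm{end}{v}\})$
\EndProcedure
\Procedure{Serve}{$g$}
\State $T\gets$ the table of $\op{Decide}(g)$
\For{each $u$ in the domain of $T$}
\State $\reg{Carry}[v]\gets T(u)$
\IfThen{$\reg{Open}[g+1]$}{leave the loop}\label{r:check}
\IfThen{$\reg{Box}[u]=\bot$}{$\reg{Box}[u]\gets T(u)$}\label{r:deliver}
\EndFor
\State $\reg{Carry}[v]\gets\bot$; \ $\reg{Open}[g+1]\gets\true$
\EndProcedure
\Procedure{Propose}{$g,S,A$}
\State $A'\gets\{u\in A:\reg{Done}[u]=\false\}$
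\State read $\reg{Carry}[u]$ for all $u\in A'$\label{r:pass1}
\State read $\reg{Box}[u]$ and $\reg{From}[u]$ for all $u\in A'$\label{r:pass2}
\State read $\reg{Keep}[u]$ for all $u\in A'$\label{r:pass3}
\State $P\gets$ the set of $u\in A'$ for which line~\ref{r:pass2} found $\reg{Box}[u]=\bot$ and $\reg{From}[u]\le g$
\State $F\gets$ the $|P|$ smallest names that were not read from $\reg{Carry}$, $\reg{Box}$, or $\reg{Keep}$
\State \Return $(\mathbf 1_P,\mathbf 1_F)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:gen}(c), every output is a fractional assignment. If its table maps $v$ to $a$, then $v$ is in the set $P$ of some earlier proposal of that generation, and $a$ is in the set $F$ of some earlier proposal of that generation. Note also that a box never becomes empty again. We first show that two generations suffice to serve a request.

\begin{lemma}\label{lem:served}
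If a request $v$ completes line~\ref{r:serve}, then $\reg{Box}[v]\ne\bot$ at time $o_{g_v+2}$, and hence when $v$ completes that line.
\end{lemma}
\begin{proof}
Let $g:=g_v+1$. By Lemma~\ref{lem:gen}(b), $v$ completed line~\ref{r:from} before $o_g$, and $\reg{From}[v]\le g$. It does not complete line~\ref{r:serve} before $o_{g+1}>\delta_g$. So every contributor of $g$ has $v\in A'$. If one of them finds $\reg{Box}[v]\ne\bot$, we are done. Otherwise $v\in P$ for all proposals of $g$, and every output of $g$ has $w_v=1$. The request that first sets $\reg{Open}[g+1]$ did not leave its loop in line~\ref{r:check}, so it has executed line~\ref{r:deliver} for $v$.
\end{proof}

\begin{lemma}\label{lem:consistent}
If $v\in P$ for some proposal of $g$, then the opening call of $v$ returns before $o_g$, and $v$ does not complete line~\ref{r:serve} before $o_{g+1}$. If $T$ and $T'$ are tables of outputs of $g$ and $T(u)=T'(v)$, then $u=v$.
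\end{lemma}
\begin{proof}
Since $\reg{From}[v]\le g$, the call of \op{Current} in line~\ref{r:from} returned at most $g-1$. It was therefore invoked before $o_g$. Suppose that $v$ completes line~\ref{r:serve}. This happens no earlier than $o_{g_v+2}$. The contributor found $\reg{Box}[v]$ empty after $o_g$, so Lemma~\ref{lem:served} gives $g<g_v+2$, that is, $o_{g+1}\le o_{g_v+2}$. This proves the first claim.

In particular, all members of $P$ are $g$-stable. If $n_g=0$, all tables of $g$ are empty. Otherwise, all proposals and outputs of $g$ have size at most $n_g$, and the proposals have $\ell_1$-diameter at most $4n_g$. By Lemma~\ref{lem:gen}(c), the outputs have $\ell_1$-diameter at most $1/(8n_g^3)\le1/(6n_g^2)$. The second claim now follows from Lemma~\ref{lem:round}.
\end{proof}

\begin{lemma}\label{lem:unique}
No two requests hold the same name at the same time.
\end{lemma}
\begin{proof}
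Suppose that $v\ne v'$ both hold $a$ at time $t$. Let $t_3$ be the time of the last read of $\reg{Box}[v]$ by $v$ in line~\ref{r:take}. Let $t_2$ be the time of the last write to $\reg{Box}[v]$ before $t_3$. It is made by some request $p$ in a call $\op{Serve}(g)$. Let $t_1<t_2$ be the time at which $p$ executed line~\ref{r:check} in the same iteration, so that $t_1<o_{g+1}$. We have
\begin{equation}\label{eq:chain}
\reg{Carry}[p]=a\text{ during }[t_1,t_2],\qquad
\reg{Box}[v]=a\text{ during }[t_2,t_3],\qquad
\reg{Keep}[v]=a\text{ from }t_3\text{ on}.
\end{equation}
Define $g'$ for $v'$ in the same way, and assume $g\le g'$ by symmetry. By Lemma~\ref{lem:consistent}, $g<g'$.

Some contributor of $g'$ computed a set $F\ni a$ before time $t$. It began line~\ref{d:sync} of Algorithm~\ref{alg:gen} after $o_{g'}\ge o_{g+1}>t_1$. We show that it read the name $a$, which is a contradiction. The opening calls of $p$ and $v$ returned before $t_1$ (for $v$, by Lemma~\ref{lem:consistent}). Since $v$ has not invoked \op{Release} by time $t$, we have $v\in A'$.

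If the contributor finishes line~\ref{r:pass1} before $t_2$, then $p$ is still in its \op{Acquire} at that point. So $p\in A'$, and by \eqref{eq:chain}, $a$ is read from $\reg{Carry}[p]$. Otherwise, the contributor reads $\reg{Box}[v]$ after $t_2$. If it does so before $t_3$, it reads $a$ there. If not, it reads $\reg{Keep}[v]$ after $t_3$ and finds $a$ there.
\end{proof}

The next lemma explains the purpose of lines~\ref{r:from} and~\ref{r:fence}. The former ensures that the name of a request is based only on what happened after the request started. The latter ensures that no request is charged for three names.

\begin{lemma}\label{lem:range}
An \op{Acquire} with point contention $k$ returns a name that is at most $2k-1$.
\end{lemma}
\begin{proof}
Let $v$ be the request and $a$ the returned value. By Lemma~\ref{lem:served}, $a\ne\bot$. So $a$ was delivered in some generation $g$, and $a\in F$ for a proposal of $g$ that was computed before the \op{Acquire} returns. Let $t$ be the time at which the \op{Sync} of the corresponding contributor returns. By Lemma~\ref{lem:consistent}, $v$ started before $o_g<t$, so $t$ lies within the \op{Acquire} of $v$. Every $u\in A'$ started before $t$ and had $\reg{Done}[u]=\false$ after $t$. All of $A'$ is thus active at $t$, and $|A'|\le k$.

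We claim that for no $u\in A'$ does the contributor read a name from both $\reg{Carry}[u]$ and $\reg{Keep}[u]$. If it reads a name from $\reg{Carry}[u]$, then $u$ is in line~\ref{r:serve} at a time after $o_g$. The call of \op{Current} by $u$ in line~\ref{r:fence} then returns at least $g$, so $u$ does not complete line~\ref{r:fence} before $\delta_g$. Hence $\reg{Keep}[u]=\bot$ until $\delta_g$, and the contributor finishes its reads before $\delta_g$.

For the contributor's own request, which belongs to $A'$, both registers are empty. So at most $|A'|-1$ names are read in lines~\ref{r:pass1} and~\ref{r:pass3} together. At most $|A'|-|P|$ names are read from boxes. At least $|P|$ names in $\{1,\dots,2|A'|-1\}$ are therefore not read, and $a\le2|A'|-1\le2k-1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:renaming}]
By Lemmas~\ref{lem:unique} and~\ref{lem:range}, it remains to count steps. A \op{Release} takes $O(k)$ steps by Lemma~\ref{lem:sync}. An \op{Acquire} makes a constant number of calls of \op{Sync}, \op{Current}, and \op{Decide}. Since \op{Propose} takes $O(|A|)$ steps, these calls cost $O(k)$ by Lemmas~\ref{lem:sync} and~\ref{lem:gen}(d). Two kinds of loops remain.

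If the loop of $\op{Serve}(g)$ is not left in its first iteration, then $\reg{Open}[g+1]$ is read before $o_{g+1}$. By Lemma~\ref{lem:consistent}, all requests in the domain of $T$ are active at the time of this read. So there are at most $k$ iterations.

During every unsuccessful iteration of line~\ref{r:take}, some request writes to $\reg{Box}[v]$. The first write to this register takes place during the \op{Acquire} of $v$. Every write to it is preceded by a read in line~\ref{r:deliver} that found it empty. At the time of the first write, all writers have thus made this read and have not yet moved past their write. So the writes belong to distinct processes that are active at that time, and there are at most $k$ of them.
\end{proof}

\section{Atomic Snapshots}

We now apply the generations of Section~\ref{sec:generations} with different proposals. Each \op{Update} and each \op{Scan} is one request, and the identifier of an \op{Update} includes its value. Every generation $g$ has an additional instance $\op{Grid}_g$ of the procedure from Lemma~\ref{lem:grid}. Both operations run \op{View} in Algorithm~\ref{alg:snap}, which returns a set $U_v$ of requests. A \op{Scan} then returns, for each process, the value of its latest \op{Update} in $U_v$, or the initial value if there is none.

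\begin{algorithm}[ht]
\caption{Atomic snapshot, code for request $v$}\label{alg:snap}
\begin{algorithmic}[1]
\Procedure{View}{}
\State $\op{Sync}(\{\itm{begin}{v}\})$; \ $g\gets\op{Current}()+1$
\State $\op{Decide}(g-1)$; \ $\reg{Open}[g]\gets\true$; \ $w\gets\op{Decide}(g)$
\State $s\gets\op{Grid}_g()$; \ $U_v\gets\{u:w_u\ge1/s\}$
\State $\op{Sync}(\{\itm{end}{v}\})$; \ \Return $U_v$
\EndProcedure
\Procedure{Propose}{$g,S,A$}
\State $P\gets\{u:\itm{begin}{u}\in S\}$; \ $\op{Sync}(\{\itm{begin}{u}:u\in P\})$; \ \Return $\mathbf 1_P$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:view}
A call of \op{View} with point contention $k$ takes $O(k)$ steps. The set $U_v$ contains $v$ and contains only requests that started before $v$ returns. Any two returned sets are comparable under inclusion.
\end{lemma}
\begin{proof}
Let $v$ be a request that calls $\op{Grid}_g$. By Lemma~\ref{lem:gen}(b), its opening call returned before $o_g$. It has set $\reg{Open}[g]$ and completed $\op{Decide}(g)$, so it is active at $o_g$ and it is $g$-stable. The same holds for every caller of $\op{Grid}_g$. Their number is therefore at most $n_g$, and also at most the point contention of $v$. The step bound follows from Lemmas~\ref{lem:grid}, \ref{lem:sync}, and~\ref{lem:gen}(d), and we have $s\le n_g^2$.

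Every proposal of $g$ contains $v$, so $w_v=1$ and $v\in U_v$. Every $u\in U_v$ occurs in a proposal computed before $v$ returns, and has thus started by then.

Let $v'\ne v$ be another completed request, with values $g'$, $w'$, and $s'$. Suppose that $g<g'$. Every $u\in U_v$ is in a proposal of $g$, whose contributor completed a \op{Sync} containing $\itm{begin}{u}$ before $\delta_g<o_{g'}$. So $u$ is in all proposals of $g'$, which gives $w'_u=1$ and $U_v\subseteq U_{v'}$.

Suppose that $g=g'$. Then $s\ne s'$, say $s<s'$, and $1/s-1/s'\ge1/n_g^4$. The proposals have $\ell_\infty$-diameter at most $1$, so $\|w-w'\|_\infty\le1/(32n_g^4)$ by Lemma~\ref{lem:gen}(c). Hence $w_u\ge1/s$ implies $w'_u\ge1/s'$, and again $U_v\subseteq U_{v'}$.
\end{proof}

It remains to apply the usual step from comparable views to snapshots \cite{AHR95}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:snapshot}]
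By Lemma~\ref{lem:view}, the distinct sets returned in an execution form a chain $U^1\subsetneq U^2\subsetneq\cdots$. Give a completed \op{Scan} $v$ the rank $i$ with $U_v=U^i$. Give an \op{Update} the smallest rank $i$ such that it belongs to $U^i$. Operations without a rank are pending and are discarded. Order the others by rank, with updates before scans within each rank. The updates that precede a \op{Scan} $v$ are then exactly those in $U_v$.

Suppose that $v$ returns before $v'$ starts, and let $U_v=U^i$. Since $v\in U_v$, the rank of $v$ is at most $i$. The rank $j$ of $v'$ satisfies $v'\in U^j$, while $v'\notin U^i$. So $j>i$. The order thus respects real time and is a linearization. The step bound is part of Lemma~\ref{lem:view}.
\end{proof}

\end{document}
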